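\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Kn}{\mathrm{Kn}}
\newcommand{\wS}{\widetilde S}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\muh}{\mu^{\mathrm{hom}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{Sharp Decay Laws for Sensitivities of Arbitrary Order:\\
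from ODEs to the Nonlinear Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long time behavior of parameter sensitivities of any order $n$,
uniformly in the uncertain parameter. For analytic families of linear ODEs it is
always of the form $t^{p_n}e^{-\mu_0t}$, where $\mu_0$ is the smallest spectral
gap and $p_n$ is rational. For $d\times d$ systems with $C^r$ coefficients the
worst exponent is exactly $d-1+n\max\{1,d/r\}$, and a corresponding estimate
holds for semigroups on Banach spaces.

Our main application is the nonlinear Boltzmann equation on the
three-dimensional torus with uncertain collision kernel, initial datum and
equilibrium. For every analytic family of solutions that converge to equilibrium
under Gaussian bounds, the sensitivities obey the decay law of the linearized
equation. Neither its exponential rate nor its power of $t$ can be improved. For
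large Knudsen numbers this holds for initial data of any size, without a priori
assumptions on the solution. In that regime a derivative costs at most a factor
$\sqrt t$ if the worst parameters are interior.
\end{abstract}

\tableofcontents

\section{Introduction}

The coefficients of a kinetic equation are rarely known exactly. Cross sections
are fitted to measurements or derived from simplified interaction laws. The
initial state, including its mass and temperature, carries errors of its own.
This is modeled by letting the data depend on a parameter $z$. Local sensitivity
analysis then studies the derivatives $\partial_z^\alpha f$ of the solution. They
show how long an error in the input remains visible, and they govern the accuracy
of polynomial approximations in $z$.

For collisional models these derivatives have been estimated by hypocoercive
methods, both for linear equations \cite{LW,HKP} and for nonlinear equations near
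equilibrium \cite{JZ,LJ,DJL}; see \cite{JSW} for the Boltzmann equation on the
whole space. On the torus one obtains exponential decay, at a rate that is in
general smaller than the true one. Without uncertainty, the true exponential rate
for the Boltzmann equation is the spectral gap of its linearization
\cite{Mo,GMM}.

Arnold, Jin and W\"ohrer \cite{AJW} asked for the true behavior in the presence
of uncertainty. They observed that sensitivity systems are typically defective,
so that a power of $t$ accompanies the exponential. They also observed that the
Jordan structure jumps as $z$ varies, which makes uniform estimates delicate.
Using time-dependent Lyapunov functionals adjusted to each model, they treated
first order sensitivities (in one case also second order) for three linear
equations with an explicit modal decomposition. They proposed nonlinear kinetic
equations as the next step. To our knowledge, the sharp behavior has remained
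unknown for nonlinear equations, and even for general families of ODEs.

This paper addresses both questions. In \S\ref{sec:ode} we use a Lyapunov
functional that involves no eigenvectors and loses only a dimensional constant.
It shows that the sensitivities of an analytic family of ODEs follow a power law
times an exponential. In \S\ref{sec:lin} we bound the power for general linear
evolution equations. If solutions decay like $t^ae^{-\mu_0t}$, Duhamel's formula
loses a factor $t^{a+1}$ with each derivative. We show that, away from the
boundary of the parameter domain, the true loss is at most $t$ for smooth
coefficients. We also find the regularity at which this breaks down.

The main results are in \S\ref{sec:bol}. For the Boltzmann equation with
parameter $z\in[-1,1]^m$ and random equilibrium $\M_z$, Theorem~\ref{th:main}
gives
\begin{equation}\label{eq:intro}
\max_{|\alpha|\le n}\ \sup_z\big\|\partial_z^\alpha\big(f(t,z)-\M_z\big)\big\|
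\le \CC_n(1+t)^{p_n}e^{-\mu_0t}
\end{equation}
in a weighted $L^\infty$ norm. The numbers $\mu_0$ and $p_n\in\mathbb Q$ are those
of the linearized equation, and they are attained by nonlinear solutions. We
assume nothing about simplicity or crossings of eigenvalues, and the data need
not be small. The theorem applies to solutions that tend to equilibrium under a
Gaussian bound. Theorem~\ref{th:rare} verifies this hypothesis for large data in
the rarefied regime.

Several tools are borrowed. The estimates of \S\ref{sec:an} follow the complex
proof of the Bernstein and Markov inequalities for polynomials. The threshold in
\S\ref{sec:fin} is a dissipative analogue of Bronshtein's theorem on hyperbolic
polynomials \cite{Br}. Taylor polynomials with imaginary increments were used for
hyperbolic systems in \cite{CNR}. The spectral theory in \S\ref{sec:bol} goes
back to \cite{Gr,Vi,Uk}, and Gaussian weights that decrease in time were used in
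\cite{UA}. Comparison with a spatially homogeneous solution appears in
\cite{AEP,GMM} for data with small spatial variation. Here phase mixing replaces
that smallness.

\medskip\noindent\emph{Notation.}
We put $Z:=[-1,1]^m$. A function on $Z$ with values in a Banach space is
\emph{analytic} if it extends holomorphically to a complex neighborhood of $Z$.
We write $\|F\|_{C^n}:=\max_{|\alpha|\le n}\sup_{z\in Z}\|\partial_z^\alpha F(z)\|$
and $\jv:=(1+|v|^2)^{1/2}$. Constants $\CC,c>0$ never depend on $t$ or $z$.
Sharpness is expressed by
\[
\omega(t)\approx t^pe^{-\mu_0t}
\quad:\Longleftrightarrow\quad
0<\limsup_{t\to\infty}\,t^{-p}e^{\mu_0t}\omega(t)<\infty .
\]

\section{Lyapunov functionals for families of ODEs}\label{sec:ode}

\subsection{Construction of the functional}

Consider $\dot x=-Cx$, where all eigenvalues of $C\in\C^{d\times d}$ have real
part at least $\mu_0\in\R$. For a time scale $\tau>0$ let
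$A:=C-\mu_0+1/\tau$. The classical Lyapunov equation
\begin{equation}\label{eq:lyap}
A^HP+PA=\frac2\tau I
\qquad\text{has the unique solution}\qquad
P(\tau)=\frac2\tau\int_0^\infty e^{-sA^H}e^{-sA}\,ds>0 .
\end{equation}
Along solutions, $x^HP(\tau)x$ decays at least at the rate $2(\mu_0-1/\tau)$.
The entries of $P(\tau)$ are rational functions of $\tau$ and of the real and
imaginary parts of the entries of $C$. In particular, nothing happens to
$P(\tau)$ when the Jordan structure of $C$ changes. Nevertheless it captures the
sharp decay.

\begin{lemma}\label{lem:P}
Let $\omega(t):=e^{\mu_0t}|e^{-tC}|$, with the Euclidean operator norm. Then, for
all $t,\tau>0$,
\begin{equation}\label{eq:P}
\omega(t)^2\le e\,d\,|P(2t)|,\qquad
|P(\tau)|\le2\int_0^\infty e^{-2s}\omega(\tau s)^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The second inequality is immediate from \eqref{eq:lyap}. For the first, let
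$P_0:=\frac\tau2P(\tau)$ and $\tilde A:=P_0^{1/2}AP_0^{-1/2}$. Then
$\tilde A+\tilde A^H=P_0^{-1}>0$, so $e^{-s\tilde A}$ is a contraction. With the
Frobenius norm $|\cdot|_F$, the function
\[
\phi(s):=|e^{-sA}P_0^{-1/2}|_F^2=|P_0^{-1/2}e^{-s\tilde A}|_F^2
\]
is therefore nonincreasing. By \eqref{eq:lyap} its integral over $(0,\infty)$
equals $d$. Hence $\phi(t)\le d/t$ and $|e^{-tA}|^2\le d|P_0|/t$. Now take
$\tau=2t$.
\end{proof}

The linear dependence on the dimension is reminiscent of the Kreiss matrix
theorem \cite{LT}.

\subsection{Sharp decay for analytic families}

Let $C:Z\to\C^{d\times d}$ be analytic. Let $\mu(z)$ be the smallest real part of
an eigenvalue of $C(z)$, and $\mu_0:=\min_Z\mu$. The vector
$y=(\partial_z^\alpha x)_{|\alpha|\le n}$ solves the \emph{sensitivity system}
$\dot y=-\mathbf C_n(z)y$. The matrix $\mathbf C_n(z)$ is block triangular with
diagonal blocks $C(z)$. By Leibniz' rule,
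\begin{equation}\label{eq:jet}
c\max_{|\alpha|\le n}|\partial_z^\alpha e^{-tC(z)}|
\le|e^{-t\mathbf C_n(z)}|
\le\CC\max_{|\alpha|\le n}|\partial_z^\alpha e^{-tC(z)}| .
\end{equation}

We use the following facts from \cite{vdD}. A function defined from polynomials,
and from analytic functions on compact boxes, by finitely many equations,
inequalities and quantifiers is globally subanalytic. Every positive globally
subanalytic function $\pi$ on $[1,\infty)$ satisfies
\begin{equation}\label{eq:omin}
\tau^{-q}\pi(\tau)\to c\in(0,\infty)\quad(\tau\to\infty)
\qquad\text{for some }q\in\mathbb Q .
\end{equation}

\begin{theorem}\label{th:ode}
For every $n\in\N_0$ there is a rational number $p_n\ge0$ such that
\[
\|e^{-tC}\|_{C^n}\approx t^{p_n}e^{-\mu_0t}.
\]
\end{theorem}

\begin{proof}
Let $P_n(z,\tau)$ solve \eqref{eq:lyap} for the matrix $\mathbf C_n(z)$. The
function $\pi(\tau):=\max_Z|P_n(z,\tau)|$ is globally subanalytic. Testing with an
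eigenvector at a minimizer of $\mu$ gives $\pi\ge1$. So \eqref{eq:omin} holds with
some $q=:2p_n\ge0$.

Put $\omega(t):=e^{\mu_0t}\max_Z|e^{-t\mathbf C_n(z)}|$. The first inequality in
\eqref{eq:P} gives $\omega(t)\le\CC(1+t)^{p_n}$. If we had
$\omega(t)=o(t^{p_n})$, the second inequality and dominated convergence would give
$\pi(\tau)=o(\tau^{2p_n})$, which is false. We conclude by \eqref{eq:jet}.
\end{proof}

\begin{example}
The exponent cannot be read off from the Jordan forms of the matrices $C(z)$. For
$j,k\in\N$ the matrix
\[
C(z)=\mu_0+z^j\begin{pmatrix}iz^k&1\\0&-iz^k\end{pmatrix}
\]
is diagonalizable for every $z\in[-1,1]$. The upper right entry of
$e^{\mu_0t}e^{-tC(z)}$ is $-z^{-k}\sin(tz^{j+k})$, and the other entries are
bounded. Hence $p_0=k/(j+k)$. \hfill$\Diamond$
\end{example}

\section{Linear evolution equations with uncertain coefficients}\label{sec:lin}

Suppose that the solution operators decay like $(1+t)^ae^{-\mu_0t}$, uniformly in
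$z$. Iterating Duhamel's formula bounds the sensitivities of order $n$ by
\begin{equation}\label{eq:duh}
\CC(1+t)^{a+n(a+1)}e^{-\mu_0t}.
\end{equation}
This uses the decay at a single value of $z$. We now exploit that it holds for
the neighboring values as well.

\subsection{Analytic coefficients}\label{sec:an}

The first result uses no equation at all, so it will apply to nonlinear problems
too.

\begin{theorem}\label{th:BM}
Let $\mathcal Z$ be a complex neighborhood of $Z$ and $a\ge0$. For $t\ge0$ let
$F(t,\cdot)$ be a holomorphic function on $\mathcal Z$ with values in a Banach
space. Assume that
\[
\|F(t,z)\|\le\CC_0e^{\CC_0t}\ \text{ on }\mathcal Z,\qquad
\|F(t,z)\|\le\omega(t):=\CC_0(1+t)^ae^{-\mu_0t}\ \text{ on }Z .
\]
Then there is a constant $\CC$ such that, for all $|\alpha|=n\ge1$, $z\in Z$ and
$t\ge0$,
\begin{equation}\label{eq:BM}
\|\partial_z^\alpha F(t,z)\|\le\CC^n\,\omega(t)\prod_{j=1}^m
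\min\Big\{\frac{n+t}{(1-z_j^2)^{1/2}},\ \frac{(n+t)^2}{n}\Big\}^{\alpha_j}.
\end{equation}
\end{theorem}

\begin{proof}
The set $\mathcal E_y:=\{\cos\varphi:|\im\varphi|\le y\}$ is the filled ellipse
$|w-1|+|w+1|\le2\cosh y$. Fix $\eta\in(0,1]$ with
$\mathcal E_\eta^m\subset\mathcal Z$. For $\xi,e\in\R^m$ with $|e|_\infty=1$, apply
the three lines theorem to $\zeta\mapsto F(t,\cos(\xi+\zeta e))$ on the strip
$0\le\im\zeta\le\eta$. Here the cosine acts componentwise. We obtain
\[
\|F(t,w)\|\le\omega(t)\,e^{(\CC_0+|\mu_0|)ty/\eta},\qquad
w\in\mathcal E_y^m,\quad 0\le y\le\eta .
\]
If $x\in[-1,1]$ and $|w-x|\le\rho$, then
$|w-1|+|w+1|\le2+\min\{2\rho,\rho^2/(1-x^2)\}$. Since $2\cosh y\ge2+y^2$, the set
$\mathcal E_y^m$ contains the polydisc around $z$ with radii
$\max\{y^2/2,\,y(1-z_j^2)^{1/2}\}$. Take $y=\eta n/(n+t)$, and use Cauchy's
estimate with $\alpha!\le n^n$.
\end{proof}

\begin{corollary}\label{cor:p}
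The exponents of Theorem~\ref{th:ode} have the following properties.
\begin{enumerate}
\item[(a)] $p_n\le p_0+2n$.
\item[(b)] $p_n\le p_0+n$ if all minimizers of $\mu$ lie in the interior of $Z$.
\item[(c)] If $C(z)$ is Hermitian for real $z$, then $p_n\le n$. If, moreover, all
minimizers of $\mu$ are interior, then $p_n\le n/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from \eqref{eq:BM} with $a=p_0$. A point that does not minimize
$\mu$ has a complex neighborhood on which
$|e^{-tC}|\le\CC e^{-(\mu_0+c)t}$. By Cauchy's estimate such points do not
contribute to $p_n$, so \eqref{eq:BM} also gives (b).

In (c), the Hermitian part of $C(w)$ is at least $\mu_0-\CC|w-x|$ for $x\in Z$.
Cauchy's estimate with radius $c/(1+t)$ gives $p_n\le n$. For real $x$ near an
interior minimizer, the matrix $iy\cdot\nabla C(x)$ is skew-Hermitian. So the
Hermitian part of $C(x+iy)$ is at least $\mu_0-\CC|y|^2$, and we may use the radius
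$c/\sqrt{1+t}$.
\end{proof}

\begin{example}
All these bounds are attained with $m=1$. The scalars $\mu_0+z^2$, $\mu_0+1+z$ and
$\mu_0+z^2+iz$ give $p_n=n/2$, $n$ and $n$, respectively. For
$C(z)=\mu_0+\big(\begin{smallmatrix}0&-1\\1+z&0\end{smallmatrix}\big)$ the
propagator contains the entry $e^{-\mu_0t}\sin(t\sqrt{1+z})/\sqrt{1+z}$, and
$p_n=1+2n$. \hfill$\Diamond$
\end{example}

\subsection{Coefficients of finite regularity}\label{sec:fin}

As in \cite{AJW}, the parameter now ranges over the whole space and the
coefficients have finitely many bounded derivatives. Let $A$ generate a strongly
continuous semigroup on a complex Banach space $X$. Let
$B\in C_b^r(\R^m;\mathcal L(X))$ with $r\in\N$, and put
$S_z(t):=e^{t(A+B(z))}$. This includes Goldstein--Taylor and linear BGK models
with a space-dependent relaxation coefficient, restricted to data of mass zero.
We assume that, for some $a\ge0$,
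\begin{equation}\label{eq:hyp}
\|S_z(t)\|\le\CC_0(1+t)^ae^{-\mu_0t},\qquad z\in\R^m,\ t\ge0 .
\end{equation}
After shifting $A$ we may take $\mu_0=0$.

Fix $z\in\R^m$ and a unit vector $e\in\R^m$. Let $B_r(w)$ be the Taylor polynomial
of degree $r$ of $x\mapsto B(z+xe)$ at $0$, and put
$\hat S_w(t):=e^{t(A+B_r(w))}$. This function is entire in $w$. At $w=0$ its
derivatives up to order $r$ are the directional derivatives of $S_z(t)$.

For $0<\epsilon\le1$, \eqref{eq:hyp} gives
$\|S_z(t)\|\le\CC\epsilon^{-a}e^{\epsilon t}$. Adding to the generator an operator
of norm $\delta$ changes this bound to
$\CC\epsilon^{-a}\exp(\epsilon t+\CC\epsilon^{-a}\delta t)$. For real $|x|\le1$ we
have $\|B_r(x)-B(z+xe)\|\le\CC|x|^r$. We put $\beta:=r/(a+1)$ and choose
$\epsilon=\max\{(1+t)^{-1},|x|^\beta\}$. For complex $|w|\le1$ we choose
$\epsilon=1$. The result is
\begin{equation}\label{eq:real}
\|\hat S_x(t)\|\le\CC(1+t)^ae^{\CC t|x|^\beta}\quad(-1\le x\le1),\qquad
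\|\hat S_w(t)\|\le\CC e^{\CC t}\quad(|w|\le1).
\end{equation}
So the subharmonic function
$u(w):=\log\|\hat S_w(t)\|-\log(\CC(1+t)^a)$ satisfies $u\le\CC t|w|^\beta$ on the
boundaries of the upper and lower half discs. This remains true if $\beta$ is
decreased. On the upper half disc (the lower one is analogous) we compare $u$
with the harmonic function
\[
H_\beta(\rho e^{i\varphi}):=
\rho^\beta\,\frac{\cos(\beta(\varphi-\pi/2))}{\cos(\beta\pi/2)},
\]
which equals $|x|^\beta$ on the real axis.

\paragraph{Case 1: $r<a+1$.}
Here $\beta<1$ and $H_\beta\ge1$ on the unit half circle. The maximum principle
gives $u\le\CC t|w|^\beta/\cos(\beta\pi/2)$. Hence $u\le\CC$ for
$|w|\le(1+t)^{-1/\beta}$.

\paragraph{Case 2: $r>a+1$.}
We may assume $1<\beta<2$. For a large constant $\CC_1$, the function
$H_\beta+\CC_1\im w$ is at least $1$ on the half circle. Hence $u\le\CC t|w|$, and
$u\le\CC$ for $|w|\le(1+t)^{-1}$.

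\paragraph{Case 3: $r=a+1$.}
Let $\ell:=\log(e^2+t)$, and use the estimate of Case 1 with $\beta=1-1/\ell$.
Since $\cos(\beta\pi/2)\ge1/\ell$, we find $u\le\CC$ for
$|w|\le((1+t)\ell)^{-1}$.

\medskip
Cauchy's estimate on these discs now gives the following result.

\begin{theorem}\label{th:Cr}
Assume \eqref{eq:hyp}, and let $|\alpha|=n\le r$. Then
\begin{equation}\label{eq:Cr}
\sup_{z\in\R^m}\|\partial_z^\alpha S_z(t)\|
\le\CC(1+t)^{a+n\max\{1,(a+1)/r\}}e^{-\mu_0t},\qquad t\ge0 .
\end{equation}
If $r=a+1\ge2$ and $\dim X=\infty$, the right hand side is to be multiplied by
$\log^n(2+t)$.
\end{theorem}

\begin{proof}
Cases 1--3 give the bound for directional derivatives, with the logarithm whenever
$r=a+1$. Mixed derivatives follow by polarization. For $a=0$ and $r=1$,
\eqref{eq:duh} already gives \eqref{eq:Cr}. For $\dim X<\infty$ the logarithm is
removed in Appendix~\ref{app:log}.
\end{proof}

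Let $C\in C^r_b(\R^m;\C^{d\times d})$, with all eigenvalues in
$\{\re\lambda\ge\mu_0\}$. By the Schur decomposition, \eqref{eq:hyp} holds with
$a=d-1$ \cite{VL}. So the sensitivities of order $n\le r$ satisfy \eqref{eq:Cr}
with the exponent
\begin{equation}\label{eq:worst}
d-1+n\max\{1,d/r\}.
\end{equation}

\begin{example}
The exponent \eqref{eq:worst} is optimal for all $d$ and $1\le n\le r$. Let $m=1$
and let $J$ be the nilpotent Jordan block. For $r\ge d$ the exponent is attained by
$C(z)=\mu_0+i\sin z+J$.

For $r<d$ let $D:=\diag(1,\dots,d)$, and let $\Gamma$ have a single entry $1$, at
position $(d,1)$. The matrix $J+\delta D+\delta^d\xi\Gamma$ has the characteristic
polynomial $\prod_k(\lambda-k\delta)-\delta^d\xi$. Its roots are real if $\xi$ is
real and $|\xi|\le c_d$. Conjugation with $\diag(1,\delta,\dots,\delta^{d-1})$ shows
that
\[
\big(e^{-it(J+\delta D+\delta^d\xi\Gamma)}\big)_{1d}=\delta^{1-d}g(\delta t,\xi),
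\qquad g(s,\xi):=\big(e^{-is(J+D+\xi\Gamma)}\big)_{1d}.
\]
The $(1,d)$ entry of the resolvent of $J+D+\xi\Gamma$ is
$(\prod_k(\lambda-k)-\xi)^{-1}$. Hence $g(s_0,\cdot)$ is nonconstant for some
$s_0>0$.

Choose $\delta\in C_b^\infty(\R)$ positive and equal to $\delta_j:=2^{-j}$ on
$[2j,2j+1]$, $j\in\N$. On these intervals put
$\xi(z):=c_d\,\chi(z-2j)\sin(z\delta_j^{-d/r})$, and put $\xi:=0$ elsewhere. Here
$\chi\in C_c^\infty(0,1)$ satisfies $0\le\chi\le1$ and equals $1$ on
$[\frac13,\frac23]$. Then $C:=\mu_0+i(J+\delta D+\delta^d\xi\Gamma)$ belongs to
$C_b^r$, and its eigenvalues have real part $\mu_0$. No derivative of the
nonconstant periodic function $g(s_0,c_d\sin(\cdot))$ vanishes identically. So, at
the times $t=s_0/\delta_j$ with $j$ large,
\[
\sup_z|\partial_z^ne^{-tC(z)}|\ge c\,t^{d-1+nd/r}e^{-\mu_0t}.
\tag*{$\Diamond$}
\]
\end{example}

\section{Boltzmann equation with uncertain coefficients}\label{sec:bol}

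We consider, for $x\in\T^3$ with normalized measure, $v\in\R^3$ and $z\in Z$,
\begin{equation}\label{eq:B}
\partial_tf+\Kn\,v\cdot\nabla_xf=Q_z(f,f),\qquad f(0,z)=f^0(z).
\end{equation}
Here $\Kn>0$ is the Knudsen number, and time is measured in collision times. The
collision operator is
\[
Q_z(f,g):=\int_{\R^3}\!\int_{S^2}|v-v_*|^\gamma\,b(z,\cos\theta)
\big(f(v_*')g(v')-f(v_*)g(v)\big)\,d\sigma\,dv_*=:Q_z^+(f,g)-\nu_z[f]\,g ,
\]
where $v',v_*'=\frac12(v+v_*\pm|v-v_*|\sigma)$ and $\theta$ is the angle between
$\sigma$ and $v-v_*$. Throughout this section we assume:
\begin{enumerate}
\item[(B)] $0<\gamma\le1$, and $z\mapsto b(z,\cdot)\in C([-1,1])$ is analytic. For
$z\in Z$, the function $b(z,\cdot)$ is positive and $s\mapsto b(z,s)+b(z,-s)$ is
nondecreasing on $[0,1]$.
\end{enumerate}
This includes hard spheres with an uncertain diameter. No bound on the size of the
uncertainty is imposed.

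Let $X_\kappa$ be the complex space with norm
$\|h\|_\kappa:=\|e^{\kappa|v|^2}h\|_{L^\infty(\T^3\times\R^3)}$, where $\kappa>0$.
Solutions are understood in the mild sense, and time integrals in $X_\kappa$ in the
weak-$*$ sense. Since $|v'|^2+|v_*'|^2=|v|^2+|v_*|^2$,
\begin{equation}\label{eq:bil}
|Q_z(f,g)|\le\CC\jv^\gamma e^{-\kappa|v|^2}\|f\|_\kappa\|g\|_\kappa .
\end{equation}
The \emph{moments} $\iint(1,v,|v|^2)f\,dx\,dv$ are conserved. Let $\M_z$ be the
Maxwellian with the moments of $f^0(z)$, and let $T(z)$ be its temperature. Our
hypothesis on the solutions is qualitative.
\begin{enumerate}
\item[(A)] For some $\kappa_0>0$ the map $f^0:Z\to X_{\kappa_0}$ is analytic, with
$0\le f^0(z)\not\equiv0$. For each $z\in Z$ there is a global solution such that
$\sup_t\|f(t,z)\|_{\kappa_0}<\infty$ and
$\|f(t,z)-\M_z\|_{L^\infty}\to0$ as $t\to\infty$.
\end{enumerate}
No rate and no uniformity in $z$ are required. Under (A) we have
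$2\kappa_0T(z)\le1$, and $f(t,z)\to\M_z$ in $X_\kappa$ for every
$\kappa<\kappa_0$.

\subsection{The linearized sensitivity equations}

In this subsection $\M_z$ is any analytic family of Maxwellians, and
$0<\kappa<1/(2T(z))$ on $Z$. We write
\[
L_zh:=Q_z(\M_z,h)+Q_z(h,\M_z)=-\nu_zh+K_zh,\qquad
\nu_z:=\nu_z[\M_z],\qquad \nu_0(z):=\min_v\nu_z(v).
\]
Recall that $c\jv^\gamma\le\nu_z\le\CC\jv^\gamma$. Let $S_z(t)$ be the semigroup of
$-\Kn\,v\cdot\nabla_x+L_z$ on $X_\kappa$, and let
$U_z(t)h:=e^{-t\nu_z(v)}h(x-\Kn\,tv,v)$. Let $\Pi_zh$ be the element of
$\operatorname{span}\{1,v,|v|^2\}\M_z$ that has the moments of $h$. Then
$\Pi_zS_z(t)=S_z(t)\Pi_z=\Pi_z$, and we put
\[
\wS_z(t):=S_z(t)(I-\Pi_z).
\]
The spectral gap $\mu(z)$ is defined by letting $e^{-\mu(z)}$ be the spectral
radius of $\wS_z(1)$. We denote by $\muh(z)$ the spectral gap of the self-adjoint
operator $L_z$ on $L^2(\R^3;\M_z^{-1})$.

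\begin{lemma}\label{lem:spec}
\begin{enumerate}
\item[(a)] The operators $K_z$, $\Pi_z$ and $S_z(t)$ are bounded on $X_\kappa$. They
are holomorphic in operator norm on a complex neighborhood of $Z$ that does not
depend on $t$, and there $\|S_z(t)\|\le e^{\CC t}$. Each $S_z(t)$ is the adjoint of
an operator on a weighted $L^1$ space.
\item[(b)] For $z\in Z$ the essential spectral radius of $S_z(1)$ is at most
$e^{-\nu_0(z)}$. The generalized eigenfunctions for eigenvalues of larger modulus
lie in $X_{\kappa'}$ for all $\kappa'<1/(2T(z))$.
\item[(c)] For $z\in Z$ we have $0<\mu(z)\le\muh(z)<\nu_0(z)$. On functions
independent of $x$, the spectral radius of $\wS_z(1)$ is $e^{-\muh(z)}$.
\end{enumerate}
\end{lemma}

This is classical in substance. Since we need weak Gaussian weights and complex
parameters, Appendix~\ref{app:spec} contains a proof. By (b), $\mu(z)$ does not
depend on $\kappa$. The spectral radius is upper semicontinuous, so the minimum
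\[
\mu_0:=\min_Z\mu\in\big(0,\min_Z\nu_0\big)
\]
is attained.

We now reduce to \S\ref{sec:ode}. Fix $z_0\in Z$. Choose
$\mu_1\in(\mu_0,\min_Z\nu_0)$ such that $\wS_{z_0}(1)$ has no spectrum on the circle
of radius $e^{-\mu_1}$. For complex $z$ near $z_0$, let $E_z$ be the Riesz
projection of $\wS_z(1)$ for the spectrum outside this circle. It is holomorphic
and has a finite rank $N\ge0$. Taking the images under $E_z$ of a basis of the
range of $E_{z_0}$, we write $E_z=V(z)W(z)$. Here $V(z):\C^N\to X_\kappa$ and
$W(z):X_\kappa\to\C^N$ are holomorphic, and $WV=I$.

The matrices $W(z)S_z(t)V(z)$ form a continuous semigroup $e^{-tC(z)}$. The
generator $C(z)$ is holomorphic near $z_0$, because
$C\int_0^se^{-tC}dt=I-e^{-sC}$ and the integral is invertible for small $s$.
Estimating the remaining part by a contour integral over the circle, we obtain
\begin{equation}\label{eq:red}
\wS_z(t)=V(z)e^{-tC(z)}W(z)+R_z(t),\qquad
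\|R_z(t)\|\le\CC e^{-\mu_1t},\qquad W(z)R_z(t)=0 .
\end{equation}
This holds on a complex neighborhood of $z_0$, so all derivatives of $R_z(t)$ are
$O(e^{-\mu_1t})$ near $z_0$.

\begin{proposition}\label{prop:lin}
For each $n\in\N_0$ there are a rational number $p_n\ge0$ and a real function
$g\in L^\infty(\T^3\times\R^3)$, with compact support and vanishing moments, such
that
\begin{equation}\label{eq:linlaw}
\|\wS(t)\|_{C^n}\approx t^{p_n}e^{-\mu_0t},\qquad
\|\wS(t)g\|_{C^n}\approx t^{p_n}e^{-\mu_0t}.
\end{equation}
We have $p_n\le p_0+2n$. If all minimizers of $\mu$ are interior, then
$p_n\le p_0+n$.
\end{proposition}

\begin{proof}
The map $W(z_0)$ is weak-$*$ continuous, and it maps the subspace of functions with
vanishing moments onto $\C^N$. Compactly supported functions are weak-$*$ dense in
this subspace. Hence there are real functions $g_1,\dots,g_N$ of the required kind
for which the matrix $G(z):=(W(z)g_1,\dots,W(z)g_N)$ is invertible near $z_0$.

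Cover $Z$ by finitely many closed boxes $Z'\subset Z$, each contained in such a
neighborhood. By \eqref{eq:red},
\[
e^{-tC(z)}=\big(W(z)\wS_z(t)g_1,\dots,W(z)\wS_z(t)g_N\big)\,G(z)^{-1}.
\]
Together with \eqref{eq:red} and Leibniz' rule, this shows that the $C^n(Z')$ norms
of $\wS(t)$, of $(\wS(t)g_j)_j$ and of $e^{-tC}$ are comparable, up to errors
$O(e^{-\mu_1t})$. Apply Theorem~\ref{th:ode} on each box. Boxes without a minimizer
of $\mu$ contribute a faster exponential. Let $p_n$ be the largest exponent among
the other boxes. Then \eqref{eq:linlaw} holds, with $g$ one of the $g_j$ of a
maximizing box.

The last two claims follow from Theorem~\ref{th:BM} for $F(t,z)=\wS_z(t)$, exactly
as in Corollary~\ref{cor:p}.
\end{proof}

\subsection{Sharp decay estimates for the nonlinear equation}\label{sec:nl}

We extend the solution to complex $z$ in two steps: on a bounded time interval, and
near equilibrium.

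\paragraph{Step 1: bounded time intervals.}
Let $0<\kappa<\kappa_0$ and $t_0>0$. Put $\eta:=(\kappa_0-\kappa)/t_0$ and
$\kappa(t):=\kappa_0-\eta t$. Let $Y$ be the Banach space of measurable functions
with finite (equivalent) norms
\[
[g]_\Lambda:=\sup_{0\le t\le t_0}e^{-\Lambda t}\|g(t)\|_{\kappa(t)},
\qquad\Lambda\ge0 .
\]
On $[0,t_0]$, equation \eqref{eq:B} reads
$f=f^0(x-\Kn\,tv,v)+\mathcal Q_z(f,f)$, where $\mathcal Q_z$ is the time integral of
$Q_z$ along characteristics. We have
$\int_0^te^{-(\eta|v|^2+\Lambda)(t-s)}ds\le(\eta|v|^2+\Lambda)^{-1}$. Hence
\eqref{eq:bil} gives
\begin{equation}\label{eq:Y}
[\mathcal Q_z(g_1,g_2)]_\Lambda+[\mathcal Q_z(g_2,g_1)]_\Lambda
\le\CC\sup_v\frac{\jv}{\eta|v|^2+\Lambda}\;[g_1]_0\,[g_2]_\Lambda,
\qquad\Lambda>0 .
\end{equation}
The supremum tends to $0$ as $\Lambda\to\infty$. So the linearization of the
integral equation at any $g\in Y$ is invertible. The norm of the inverse is bounded
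in terms of $[g]_0$, $t_0$, $\kappa$ and $\kappa_0$, independently of $\Kn$. The
contraction principle and the holomorphic implicit function theorem yield:

\begin{lemma}\label{lem:fin}
\begin{enumerate}
\item[(a)] Solutions in $Y$ are unique.
\item[(b)] If $f^0:Z\to X_{\kappa_0}$ is analytic and a solution in $Y$ exists for
$z=z_0$, then one exists for all complex $z$ near $z_0$. It depends
holomorphically on $z$.
\item[(c)] If $g\in Y$ solves the integral equation up to an error $\varrho$ with
$[\varrho]_0$ small enough, then there is a solution $f$ with
$[f-g]_0\le\CC[\varrho]_0$. The threshold and the constant depend on a bound for
$[g]_0$ and on $t_0,\kappa,\kappa_0$, but not on $\Kn$ or $z\in Z$.
\end{enumerate}
\end{lemma}

\paragraph{Step 2: near equilibrium.}
Let $f=\M_z+h$, where $h(0)=h^0$ has vanishing moments. Put
\[
u(t):=\int_0^tU_z(t-s)Q_z(h,h)(s)\,ds .
\]
The solution of the linearized equation with source $Q_z(h,h)$ and zero initial
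value is $u(t)+\int_0^tS_z(t-s)K_zu(s)\,ds$. It has vanishing moments, so it is
unchanged by $I-\Pi_z$. Therefore \eqref{eq:B} is equivalent to
\begin{equation}\label{eq:fp}
h(t)=\wS_z(t)h^0+(I-\Pi_z)u(t)+\int_0^t\wS_z(t-s)K_zu(s)\,ds .
\end{equation}
Fix $\lambda$ and $\lambda'$ with $\lambda<\lambda'<\mu_0<2\lambda<\min_Z\nu_0$. On a
small complex neighborhood $\mathcal Z$ of $Z$ we have, using \eqref{eq:red},
\begin{equation}\label{eq:crude}
\|\wS_z(t)\|\le\CC e^{-\lambda't},\qquad
\re\nu_z(v)-2\lambda\ge c\jv^\gamma .
\end{equation}
If $\|h(t)\|_\kappa\le\delta e^{-\lambda t}$, then \eqref{eq:bil} gives
\[
\|u(t)\|_\kappa\le\CC\delta^2\sup_v\int_0^t\jv^\gamma
e^{-(t-s)\re\nu_z(v)}e^{-2\lambda s}\,ds\le\CC\delta^2e^{-2\lambda t}.
\]
The last two terms of \eqref{eq:fp} are then at most $\CC\delta^2e^{-\lambda t}$. The
same bilinear estimate applies to differences. So the right hand side of
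\eqref{eq:fp} is a contraction on a small ball for the norm
$\sup_te^{\lambda t}\|h(t)\|_\kappa$. Uniform limits of holomorphic iterates are
holomorphic, and we obtain:

\begin{lemma}\label{lem:small}
There is $\delta_0>0$ with the following property. If $z\in\mathcal Z$, and $h^0$ has
vanishing moments and $\|h^0\|_\kappa\le\delta\le\delta_0$, then \eqref{eq:fp} has a
global solution with
\begin{equation}\label{eq:hu}
\|h(t)\|_\kappa\le\CC\delta e^{-\lambda t},\qquad
\|u(t)\|_\kappa\le\CC\delta^2e^{-2\lambda t}.
\end{equation}
If $h^0$ is holomorphic in $z$, so are $h(t)$ and $u(t)$. The number $\delta_0$
depends on $\Kn$ only through the constants in \eqref{eq:crude}.
\end{lemma}

Combining the two steps with Proposition~\ref{prop:lin} gives our main result.

\begin{theorem}\label{th:main}
Assume (A) and (B), and let $0<\kappa<\kappa_0$. Let $\mu_0>0$ and $p_n\in\mathbb Q$
be the constants of the linearized equation from Proposition~\ref{prop:lin}.
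\begin{enumerate}
\item[(a)] For every $n\in\N_0$ there is a constant $\CC_n$ such that
\begin{equation}\label{eq:main}
\max_{|\alpha|\le n}\ \sup_{z\in Z}
\big\|\partial_z^\alpha\big(f(t,z)-\M_z\big)\big\|_\kappa
\le\CC_n(1+t)^{p_n}e^{-\mu_0t},\qquad t\ge0 .
\end{equation}
\item[(b)] The function $F(t,z)=f(t,z)-\M_z$ is holomorphic on a complex neighborhood
of $Z$ that does not depend on $t$. It satisfies \eqref{eq:BM} with $a=p_0$, with one
constant for all orders.
\item[(c)] Estimate \eqref{eq:main} is sharp for every kernel satisfying (B), every
analytic family $\M_z$ and every $n$. Namely, let $g$ be as in
Proposition~\ref{prop:lin} and let $\delta>0$ be small. Then the data
$f^0(z)=\M_z+\delta g$ satisfy (A), with some exponent larger than $\kappa$, and the
left hand side of \eqref{eq:main} is $\approx t^{p_n}e^{-\mu_0t}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $z_0\in Z$. By (A) there is $t_0>0$ with
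$\|f(t_0,z_0)-\M_{z_0}\|_\kappa\le\delta_0/2$. By Lemma~\ref{lem:fin}(b), the solution
on $[0,t_0]$ extends holomorphically to a complex ball around $z_0$. On a smaller
ball, $h^0(z):=f(t_0,z)-\M_z$ has norm at most $\delta_0$. Its moments vanish by
conservation. Lemma~\ref{lem:small} continues the solution as
$f(t_0+t,z)=\M_z+h(t,z)$. For $z\in Z$ this is the given solution, by
Lemma~\ref{lem:fin}(a).

Let $\delta$ be the supremum of $\|h^0\|_\kappa$ on the ball, and take $C^n$ norms
over the part of $Z$ in the ball of half the radius. Cauchy's estimate and
\eqref{eq:hu} give $\|u(t)\|_{C^n}\le\CC\delta^2e^{-2\lambda t}$. We differentiate
\eqref{eq:fp} and use \eqref{eq:linlaw}. Since $2\lambda>\mu_0$,
\begin{equation}\label{eq:rem}
\begin{aligned}
\|h(t)-\wS(t)h^0\|_{C^n}
&\le\CC\delta^2\Big(e^{-2\lambda t}
+\int_0^t(1+t-s)^{p_n}e^{-\mu_0(t-s)}e^{-2\lambda s}\,ds\Big)\\
&\le\CC\delta^2(1+t)^{p_n}e^{-\mu_0t}.
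\end{aligned}
\end{equation}
The term $\wS(t)h^0$ is bounded by \eqref{eq:linlaw}. Finitely many of these balls
cover $Z$, which proves (a).

The local extensions agree on real points, hence on overlaps, and they are bounded
uniformly in $t$. So Theorem~\ref{th:BM} and (a) with $n=0$ give (b).

For (c), the data are nonnegative for small $\delta$, because $g$ is bounded and has
compact support. They satisfy (A) by Lemma~\ref{lem:small}, applied with an exponent
between $\kappa$ and $\min_Z1/(2T)$. Estimate \eqref{eq:rem} holds on all of $Z$, with
$t_0=0$ and $h^0=\delta g$. By \eqref{eq:linlaw},
\[
\limsup_{t\to\infty}t^{-p_n}e^{\mu_0t}\|h(t)\|_{C^n}\ge c\delta-\CC\delta^2,
\]
which is positive for small $\delta$.
\end{proof}

\subsection{Large data in the rarefied regime}

Lemma~\ref{lem:small} shows that (A) holds near equilibrium for any Knudsen number.
For general large data it contains the global regularity problem for \eqref{eq:B};
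see \cite{DV,GMM,Lee} for convergence under a priori bounds. If $\Kn$ is large,
however, free transport mixes the data before collisions can act. This allows us to
verify (A).

\begin{lemma}\label{lem:rare}
\begin{enumerate}
\item[(a)] Let $\M_z$ and $\kappa$ be as in Lemma~\ref{lem:spec}, and let
$\mu_2<\min_Z\nu_0$. For large $\Kn$, the estimate
$\|S_z(t)h\|_\kappa\le\CC e^{-\mu_2t}\|h\|_\kappa$ holds for all $z\in Z$ and all $h$ with
$\int h\,dx=0$. The constant does not depend on $\Kn$.
\item[(b)] Let $f^0:Z\to X_{\kappa_*}$ be analytic for some $\kappa_*>0$, with each
$f^0(z)$ continuous, nonnegative and not identically zero. Then (A) holds for all
sufficiently large $\Kn$, with $\kappa_0$ independent of $\Kn$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:rare}. In this regime the exponents can be
bounded explicitly.

\begin{theorem}\label{th:rare}
Assume (B), and let $f^0$ be as in Lemma~\ref{lem:rare}(b), of arbitrary size. Then
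there are $\kappa>0$ and $\Kn_0$ such that, for $\Kn\ge\Kn_0$, equation \eqref{eq:B} has a
global solution for every $z\in Z$, and Theorem~\ref{th:main} applies with
\[
\mu_0=\min_Z\muh,\qquad p_n\le n .
\]
If all minimizers of $\muh$ are interior, then $p_n\le n/2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rare}(b), only $\mu_0$ and $p_n$ remain to be identified. The
semigroup preserves the splitting of $h$ into its $x$-average and the remainder.
Apply Lemma~\ref{lem:rare}(a) with $\min_Z\muh<\mu_2<\min_Z\nu_0$. With
Lemma~\ref{lem:spec}(c), it shows that $\mu$ and $\muh$ have the same minimum and the
same minimizers.

Let $z_0$ be a minimizer, and take $\mu_1<\mu_2$ in \eqref{eq:red}. For $z\in Z$ near
$z_0$, the range of $E_z$ consists of functions independent of $x$, and $C(z)$
represents $-L_z$ on it. By Lemma~\ref{lem:spec}(b), the same reduction can be made in
$X_{\kappa'}$, where $\max\{\kappa,1/(4T(z_0))\}<\kappa'<1/(2T(z_0))$. So $V(z)$ is analytic
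with values in $X_{\kappa'}$. Its Gram matrix $\mathcal G(z)$ in $L^2(\M_z^{-1})$ is
therefore real analytic and positive definite. Since $L_z$ is symmetric, the analytic
family $\mathcal G^{1/2}C\,\mathcal G^{-1/2}$ is Hermitian for real $z$. The local
argument of Corollary~\ref{cor:p}(c) now gives both bounds on $p_n$.
\end{proof}

\begin{example}
Consider hard spheres with $b(z,\cdot)\equiv b(z)$, a deterministic Maxwellian and large
$\Kn$. Then $L_z=b(z)L$. The leading part of $\wS_z(t)$ is $e^{-\mu_*b(z)t}$ times a fixed
projection, where $\mu_*$ is the gap of $L$. Hence $p_n=n/2$ for $b(z)=1+z^2$, and
$p_n=n$ for $b(z)=2+z$. By Theorem~\ref{th:main}(c), both bounds of
Theorem~\ref{th:rare} are attained by solutions of the nonlinear equation.
\hfill$\Diamond$
\end{example}

\section{Conclusion}

For analytic families of ODEs, sensitivities of order $n$ decay uniformly like
$t^{p_n}e^{-\mu_0t}$, where $p_n$ is determined by an algebraic Lyapunov equation.
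A derivative costs at most $t$ in the interior of the parameter domain and at most
$t^2$ at its boundary, whatever the defects of the sensitivity system. For $C^r$
coefficients the interior cost rises above $t$ exactly below the threshold $r=a+1$,
apart from a possible logarithm at the threshold in infinite dimensions.

The same law governs the nonlinear Boltzmann equation with uncertain kernel, datum and
equilibrium, and it is sharp there. This gives the sharp rates for nonlinear kinetic
equations that were anticipated in \cite{AJW}.

Some questions remain open. For large data at moderate Knudsen numbers our result is
conditional on (A), and the threshold $\Kn_0$ in Theorem~\ref{th:rare} depends on the
data. Outside the rarefied regime we do not compute $p_0$, which depends on the
eigenvalues of the linearized operator. The constants are not tracked in the fluid limit
$\Kn\to0$. Finally, we do not know whether the logarithm in Theorem~\ref{th:Cr} can
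occur.

\appendix
\section{Appendix}

\subsection{End of the proof of Theorem \ref{th:Cr}}\label{app:log}

Let $X=\C^d$, $\mu_0=0$ and $r=a+1$, so that $a$ is an integer. For a constant $\CC_1$,
let $\mathcal A$ be the set of matrix polynomials $C(w)=\sum_{j\le r}C_jw^j$ with
$|C_j|\le\CC_1$ that have the following property. For all $x\in[-1,1]$ and $\tau\ge1$,
equation \eqref{eq:lyap} for the matrix $C(x)$, with $\mu_0$ replaced by $-\CC_1|x|$, has a
positive definite solution with $|P|\le\CC_1\tau^{2a}$. The set $\mathcal A$ is
semialgebraic.

By \eqref{eq:real} and the second inequality in \eqref{eq:P}, all the polynomials
$-(A+B_r(w))$ of \S\ref{sec:fin} belong to $\mathcal A$ if $\CC_1$ is large. Conversely,
let $C\in\mathcal A$. The existence of a positive definite solution for all $\tau\ge1$
implies that the eigenvalues of $C(x)$ have real part at least $-\CC_1|x|$. By the first
inequality in \eqref{eq:P}, $e^{-tC(w)}$ satisfies \eqref{eq:real} with $\beta=1$, uniformly
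over $\mathcal A$. Case 3 and \eqref{eq:jet} then give, for the sensitivity matrix at
$w=0$,
\[
|e^{-t\mathbf C_n(0)}|\le\CC(1+t)^{a+n}\log^n(2+t),\qquad C\in\mathcal A .
\]
Let $\pi(\tau)$ be the supremum over $\mathcal A$ of $|P(\tau)|$, where $P$ solves
\eqref{eq:lyap} for $\mathbf C_n(0)$ and $\mu_0=0$. This function is semialgebraic, and
\eqref{eq:P} gives $\pi(\tau)\le\CC\tau^{2(a+n)}\log^{2n}(2+\tau)$ for $\tau\ge1$. So
\eqref{eq:omin} holds with $q\le2(a+n)$, and therefore $\pi(\tau)\le\CC\tau^{2(a+n)}$.
Applying \eqref{eq:P} once more gives $|e^{-t\mathbf C_n(0)}|\le\CC(1+t)^{a+n}$. \qed

\subsection{Proof of Lemma \ref{lem:spec}}\label{app:spec}

\emph{(a)} On a complex neighborhood of $Z$ we have
$|\M_z|\le\CC e^{-\kappa'|v|^2}$ for some $\kappa'>\kappa$. Hence
\[
e^{\kappa|v|^2}|\M_z(v_*')h(v')|
\le\CC\|h\|_\kappa\,e^{-\kappa|v_*|^2}e^{-(\kappa'-\kappa)|v_*'|^2}.
\]
The point $v_*'$ runs over a sphere of radius $|v-v_*|/2$. The surface integral of a
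fixed Gaussian over any sphere is bounded, so
$\int e^{-(\kappa'-\kappa)|v'_*|^2}d\sigma\le\CC\langle v-v_*\rangle^{-2}$. The term
$Q_z^+(h,\M_z)$ is treated in the same way after $\sigma\mapsto-\sigma$, and the term
$\M_z\nu_z[h]$ is immediate. Thus
\begin{equation}\label{eq:K}
|K_zh|\le\CC\jv^{-1}e^{-\kappa|v|^2}\|h\|_\kappa .
\end{equation}
Moreover $|\nu_z-\nu_{z_0}|\le\CC|z-z_0|\jv^\gamma$, so $\|U_z(t)\|\le1$ near $Z$. The Dyson
series defines $S_z(t)$ and gives $\|S_z(t)\|\le e^{\CC t}$. All these operators are bounded
and weak-$*$ holomorphic in $z$, hence holomorphic in norm.

By Carleman's representation, $Q_z^+(\M_z,h)=\int k(v,v')h(v')\,dv'$ with
\begin{equation}\label{eq:Carl}
k(v,v')=\frac4{|v-v'|}\int_{v+(v-v')^\perp}|v'-v_*'|^{\gamma-1}\,b\;\M_z(v_*')\,dv_*',
\qquad|k(v,v')|\le\frac{\CC}{|v-v'|}.
\end{equation}
The bound follows from $|v'-v_*'|\ge|v-v_*'|$. The kernel $k$ is continuous off the diagonal.
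In particular $K_z$ is an integral operator in $v$. Hence $S_z(t)$ is the adjoint of a
strongly continuous semigroup on $L^1(e^{-\kappa|v|^2})$.

\emph{(b)} Let $z\in Z$ and drop it from the notation. Up to a small error in operator
norm, we may remove from $K$ the region where $|v|$ is large, by \eqref{eq:K}. For bounded
$v$ we may remove the region where $|v'|$ is large, because $|v_*|$ is then large. By
\eqref{eq:Carl} we may also remove a neighborhood of the diagonal. So $K$ is a norm limit of
operators whose kernels are finite sums of products $\phi(v)\psi(v')$, with
$\phi,\psi\in C_c(\R^3)$. Consequently $KU(s)K$ is a norm limit of finite sums of operators
\begin{equation}\label{eq:conv}
h\mapsto\phi(v)\int\chi(w)\Big(\int\psi(v')\,h(x-\Kn\,sw,v')\,dv'\Big)dw,
\qquad\chi\in C_c(\R^3).
\end{equation}
For $s>0$ the $w$-integral is a convolution on $\T^3$ with a continuous kernel. So
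$KU(s)K$ is compact. Now write
\begin{equation}\label{eq:dyson}
S(t)=U(t)+\int_0^tU(t-s)KU(s)\,ds+\int_0^t\!\!\int_0^sU(t-s)\,KU(s-s')K\,S(s')\,ds'\,ds .
\end{equation}
The integral of a strongly continuous family of compact operators is compact
\cite[Theorem C.7]{EN}. Applied on the predual, this shows that the last term is compact.
The first two terms have norm at most $(1+\CC t)e^{-\nu_0t}$. Letting $t\to\infty$ bounds the
essential spectral radius, as in \cite{Vi}.

The spectral subspaces outside this radius are finite dimensional. They are spanned by
Jordan chains of the generator with $\re\lambda>-\nu_0$. An element $h$ of such a chain
satisfies $h=G_\lambda(Kh+h_1)$, where $G_\lambda:=\int_0^\infty e^{-\lambda t}U(t)\,dt$ and
$h_1$ is zero or a multiple of the preceding element. Let $\kappa<\kappa'<1/(2T)$. By
\eqref{eq:K}, the operator $G_\lambda1_{|v|>\rho}K$ has norm less than $1$ on both $X_\kappa$
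and $X_{\kappa'}$ if $\rho$ is large. Also $1_{|v|\le\rho}Kh\in X_{\kappa'}$. The Neumann series
and induction along the chain give $h\in X_{\kappa'}$.

\emph{(c)} We use the following results of Grad \cite{Gr} on $L^2(\R^3;\M^{-1})$. The
operator $L$ is self-adjoint and nonpositive, with kernel
$\operatorname{span}\{1,v,|v|^2\}\M$. The operator $K$ is compact, and it maps into functions
bounded by a multiple of $\M^{1/2}$.

The eigenspaces in (b) are translation invariant, so they are spanned by functions
$e^{ik\cdot x}h(v)$. By (b), $h\in L^2(\M^{-1})$. If $\re\lambda\ge0$, the energy identity gives
$\re\lambda=0$ and $Lh=0$. Then $(\lambda+i\Kn\,k\cdot v)h=0$, so $k=0$, and the eigenfunction
lies in the range of $\Pi$. Thus $\mu>0$.

Next we show $\muh<\nu_0$. By shifting and scaling we may assume that $\M$ is the density of
a standard Gaussian vector $\xi$. Then $\nu_0=\nu(0)=\mathbb E|\xi|^\gamma\int b\,d\sigma$. The
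function $\phi=|v|^4-10|v|^2+15$ is orthogonal to $1,v,|v|^2$ in $L^2(\M)$, and
$\int\phi^2\M=120$. With $w=v-v_*$ and $\bar v=(v+v_*)/2$,
\[
\phi(v')+\phi(v_*')-\phi(v)-\phi(v_*)
=2|w|^2\big((\bar v\cdot\sigma)^2-(\bar v\cdot w/|w|)^2\big).
\]
Under $\M\otimes\M$ the vectors $w$ and $\bar v$ are independent, with covariances $2I$ and
$I/2$. The square of the last bracket has $\bar v$-average $\sin^2\theta$. The Dirichlet form of
$\phi\M$ is one quarter of the collision average of the squared increment, so it equals
$\mathbb E|w|^{4+\gamma}\int b\sin^2\theta\,d\sigma$. We have
$\mathbb E|w|^{4+\gamma}=2^{2+\gamma/2}(3+\gamma)(5+\gamma)\mathbb E|\xi|^\gamma$. The monotonicity in
(B) gives $\int b\sin^2\theta\,d\sigma\le\frac23\int b\,d\sigma$. Hence
\[
\frac{\muh}{\nu_0}\le\frac{2^{\gamma/2}(3+\gamma)(5+\gamma)}{30}\cdot\frac23
\le\frac{8\sqrt2}{15}<1 .
\]
The essential spectrum of $-L$ lies in $[\nu_0,\infty)$, so $\muh$ is an eigenvalue. Its
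eigenfunction $h=Kh/(\nu-\muh)$ is bounded by a multiple of $\M^{1/2}$, and lies in $X_\kappa$
by (b). Conversely, by (b) the eigenfunctions in $X_\kappa$ lie in $L^2(\M^{-1})$. This proves the
remaining claims. \qed

\subsection{Proof of Lemma \ref{lem:rare}}\label{app:rare}

\emph{(a)} The convolution kernel in \eqref{eq:conv} is a Riemann sum for $\int\chi$. For fixed
$s>0$ it converges uniformly to this constant as $\Kn\to\infty$. So the norm of $K_zU_z(s)K_z$ on
functions with $\int h\,dx=0$ tends to $0$. By continuity in $z$ and compactness, the convergence
is uniform on $Z$. On these functions, \eqref{eq:dyson} therefore gives
\[
\|S_z(t_1)\|\le(1+\CC t_1)e^{-\nu_0(z)t_1}+o(1)\qquad(\Kn\to\infty)
\]
for each fixed $t_1$, with $\CC$ independent of $\Kn$. Choose first $t_1$ and then $\Kn$ so large
that the right hand side is at most $e^{-\mu_2t_1}$, and iterate.

\emph{(b)} On functions independent of $x$, the semigroup does not involve $\Kn$. So, by (a), the
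constants in \eqref{eq:crude} for real $z$ can be chosen independently of large $\Kn$. The same
then holds for the threshold $\delta_0$ of Lemma~\ref{lem:small}. By compactness it suffices to
verify (A) for $z\in Z$ near a given $z_0$. We drop the index $z_0$.

\emph{The homogeneous part.} Let $F(t,v)$ solve $\partial_tF=Q(F,F)$ with
$F(0)=\int f^0dx$. We use two known results, valid under (B). A Maxwellian upper bound on $F(0)$
implies $\sup_t\|F(t)\|_{\kappa_1}<\infty$ for some $\kappa_1\in(0,\kappa_*)$ \cite{GPV}. Moreover
$F(t)\to\M$ in $L^1$ \cite{Mo}.

The kernel bound \eqref{eq:Carl} holds with any function in $X_{\kappa_1}$ in place of $\M$. Hence
$Q^+(F,F)\to Q^+(\M,\M)=\nu\M$ locally uniformly in $v$. Also $\nu[F]/\nu\to1$ uniformly. The
equation $\partial_tF+\nu[F]F=Q^+(F,F)$ then shows that $F(t)\to\M$ in $X_{\kappa_2}$ for
$\kappa_2<\kappa_1$. The function $F$ is continuous, since the iteration behind \eqref{eq:Y} preserves
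continuity. Fix $0<\kappa_3<\kappa_2<\kappa_1$.

\emph{An approximate solution.} Put $g^0:=f^0-F(0)$ and
\[
G(t,x,v):=\exp\Big(-\int_0^t\nu[F](s,v)\,ds\Big)\,g^0(x-\Kn\,tv,v).
\]
Let $\delta_0$ be the threshold in $X_{\kappa_3}$ near $z_0$. Choose $t_0$, independent of $\Kn$, such
that $\|F(t_0)+G(t_0)-\M\|_{\kappa_3}\le\delta_0/2$. The function $F+G$ is bounded in $X_{\kappa_1}$,
uniformly in $t$ and $\Kn$. It solves \eqref{eq:B} up to the residual
\[
\mathcal R=Q^+(F,G)+Q^+(G,F)+Q^+(G,G)-\nu[G](F+G).
\]
We claim that $\|\mathcal R(t)\|_{\kappa_2}\to0$ as $\Kn\to\infty$, for each $t>0$.

Since $|\mathcal R|\le\CC\jv e^{-\kappa_1|v|^2}$, we need only consider bounded $v$. By Fej\'er's
theorem and \eqref{eq:bil}, we may assume that $g^0$ is a trigonometric polynomial in $x$ without
constant term. Up to bounded factors, each term of $\mathcal R$ is then a finite sum of integrals
\[
\iint\chi_v(w,\sigma)\,e^{i\Kn\,t\,|w|\Phi}\,d\sigma\,dw,\qquad
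\Phi=\frac{k+l}2\cdot\frac w{|w|}-\frac{k-l}2\cdot\sigma,\qquad(k,l)\ne(0,0),
\]
where $w=v-v_*$. The amplitude $\chi_v$ does not depend on $\Kn$, and $v\mapsto\chi_v\in L^1$ is
continuous. The factor $\Phi$ is nonzero for almost all $(w/|w|,\sigma)$. By the Riemann--Lebesgue
lemma in the variable $|w|$, the integral tends to $0$. The convergence is uniform for bounded $v$,
since the amplitudes form a relatively compact subset of $L^1$. This proves the claim.

\emph{Conclusion.} By dominated convergence,
$\int_0^{t_0}\|\mathcal R(t)\|_{\kappa_2}dt\to0$. Replacing $z_0$ by a nearby $z$ changes the datum and
the kernel slightly, and adds an error $O(|z-z_0|)$ to the integral equation, uniformly in $\Kn$. We
apply Lemma~\ref{lem:fin}(c) with the exponents $\kappa_3<\kappa_2$. For large $\Kn$ and $z$ near
$z_0$, it gives a solution on $[0,t_0]$ with $\|f(t_0,z)-\M_z\|_{\kappa_3}\le\delta_0$.
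Lemma~\ref{lem:small} continues it for all times and shows that it converges to $\M_z$ in
$X_{\kappa_3}$. Thus (A) holds near $z_0$ with $\kappa_0=\kappa_3$. \qed

\end{document}
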